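# Vertex Prices Suffice: A Short Proof for Non-bipartite Maximum Matching in the Semi-Streaming Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit the theorem of Ahn and Guha that maximum weighted matching in non-bipartite graphs has a deterministic semi-streaming FPTAS using few passes. We give a short proof of this theorem, with smaller bounds on the passes, space and running time.

The algorithm keeps one price per vertex. During a pass it stores every edge that is worth more than its two endpoints, and raises their prices. Between passes it matches the stored edges and lowers the prices of the unmatched vertices. The algorithm maintains no odd sets, and the analysis handles them by counting edges.

## 1 Introduction

How much matching theory is needed to find a nearly optimal matching in a stream? We are given a weighted graph $G=(V,E,w)$ with $n$ vertices and $m$ edges, listed in adversarial order. We want a $(1-\epsilon)$-approximate maximum weighted matching, using few passes over the list and space near linear in $n$. The obstacle in non-bipartite graphs is that the matching polytope has a constraint for every odd set of vertices. Ahn and Guha overcame it and proved the following.

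**Theorem 1** ([1, Theorem 7]). *A $(1-\epsilon)$-approximate maximum weighted matching can be found deterministically with $O(\epsilon^{-7}\log\frac1\epsilon\log n)$ passes, $\tilde O(n/\epsilon^8)$ space and $\tilde O((m+\tau)/\epsilon^8)$ time. Here $\tau$ is the cost of a minimum odd cut computation on $n$ vertices and $\tilde O(n/\epsilon^7)$ edges, and one may take $\tau=\tilde O(n^3/\epsilon^7)$.*

Their proof perturbs the odd set constraints so that the most violated ones form a laminar family. It finds this family by minimum odd cuts, and runs a Lagrangian search over a streaming bipartite matching algorithm inside a packing framework.

Several other approaches are now known. Assadi [2] gave a simple randomized algorithm with $O(\epsilon^{-1}\log n)$ passes. It samples edges, computes an optimal odd set cover of the sample, and uses the Cunningham–Marsh theorem in a union bound over covers. Its derandomization needs cut sparsifiers and is proved there only for unweighted graphs. Deterministic algorithms with $\mathrm{poly}(1/\epsilon)$ passes were obtained from augmenting paths and blossoms [8, 11].

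The closest works to ours are those of Terao [13] and Chen [5], which both put prices on vertices only. Terao obtains $O(\epsilon^{-2})$ passes for unweighted graphs. He finds the prices by solving a convex program in exponential time, and announces weighted and polynomial time versions. Chen obtains $O(\epsilon^{-2}\log\frac1\epsilon)$ passes for weighted graphs. He applies a phased first-order method to an entropy-regularized objective, keeps the odd set constraints feasible through a partition built from minimum cuts, and calls a one-pass weighted matching algorithm.

**Our Results:** Our contribution is a simpler proof; we do not improve on the best known pass or space bounds.

- We prove Theorem 1 by a deterministic algorithm with $O(\epsilon^{-2}\log n)$ passes, $\tilde O(n/\epsilon^4)$ space and $\tilde O(m/\epsilon^2+n/\epsilon^5)$ time (Theorem 4). The only outside ingredients are Edmonds' description of the matching polytope and an offline matching algorithm.

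- As a supplement, we show that one extra term in the price update gives $O(\epsilon^{-2}\log\frac1\epsilon)$ passes (Theorem 8). This recovers the pass bound of [5], with a worse dependence of the space on $\epsilon$.

The paper [1] also studies the separate problem of estimating the optimum. Our results imply its Theorems 22 and 32. We do not reprove its $O(p/\epsilon)$-pass tradeoff in superlinear space (Theorem 23), for which see [2].

**Our Techniques:** Call $w_{ij}-x_i-x_j$ the *reduced weight* of an edge under prices $x$. We store every arriving edge of positive reduced weight and at once raise the prices of its endpoints slightly. The raises limit the number of stored edges. Since prices only rise during a pass, every edge whose reduced weight is positive at the end of the pass is in memory. We can therefore solve the reduced weight matching problem for the *whole graph* offline. The average of these matchings satisfies every odd set constraint. To pay for the raises we add at most $O(\epsilon^2)$ to each stored edge, which is too little to harm a small odd set. Large odd sets are controlled by the vertex constraints.

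The individual ideas have precedents. Storing an edge when it beats the potentials of its endpoints is the rule of Paz and Schwartzman [12]. Making a multiplicative update as soon as a violated constraint streams by is the "whack-a-mole" method of Bhattacharya, Kiss and Saranurak [4]. Bounding a load by the logarithm of a price is standard [10]. The quantity $w(M_t)+P_t$ in Section 3.3 is a weighted form of Terao's "budget" [13], whose analysis also counts the edges inside small odd sets. Chen [5] likewise combines a matching of a sparse subgraph with small steps on other edges. That large odd sets and small edge values are nearly harmless is well known [1, 3]. What we add is the pairing of raises during the pass with discounts for unmatched vertices. This removes the need for odd set duals, cut computations, sampling, convex programming and guesses of the optimum.

**Roadmap:** Section 2 states the two results we use. Section 3 contains the algorithm and the entire proof of Theorem 1. Section 4 removes the dependence of the number of passes on $n$.

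## 2 Preliminaries

The graph is simple and has at least one edge, and $0<\epsilon<1$. The weights are positive integers. Let $W$ be the largest edge weight and $OPT$ the maximum weight of a matching, so that $W\le OPT$. Space is counted in words of $O(\log(nW/\epsilon))$ bits, and $\tilde O$ hides factors polylogarithmic in $n$ and $1/\epsilon$. For $F\subseteq E$, we write $\mathbf 1_F$ for its indicator vector and $w(F)$ for its weight. For a vector $\mathbf y$ we write $w(\mathbf y)=\sum_{(i,j)\in E}w_{ij}y_{ij}$.

### 2.1 The Matching Polytope

The **matching polytope** of a graph is the convex hull of the indicator vectors of its matchings. If it contains $\mathbf y$, then the graph has a matching of weight at least $w(\mathbf y)$.

**Theorem 2** (Edmonds [7]). *A nonnegative vector $\mathbf y$ on the edges lies in the matching polytope if and only if*

$$\sum_j y_{ij}\le 1\ \text{ for every vertex } i,\qquad \sum_{(i,j):\,i,j\in U}y_{ij}\le\frac{|U|-1}{2}\ \text{ for every odd set } U\subseteq V \text{ with } |U|\ge3.$$

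### 2.2 Offline Matching

**Theorem 3** (Duan and Pettie [6]). *Given a weighted graph with $m'$ edges in memory, a $(1-\delta)$-approximate maximum weighted matching can be computed deterministically in $O(m'\delta^{-1}\log\delta^{-1})$ time and linear space.*

This choice of subroutine matters only for speed. The exact $O(nm'\log n)$ time algorithm of [9] would give total time $\tilde O(m/\epsilon^2+n^2/\epsilon^4)$, which is still below the explicit bound in Theorem 1.

## 3 The Maximum Matching Problem

Let $\delta=1/\lceil 6/\epsilon\rceil$ and $T=\lceil\delta^{-1}\log_{1+\delta}(2n)\rceil$. The algorithm PRICEMATCH has the following steps.

1. Find $W$ in one pass. Give every vertex $i$ the price $x_i=W/n$.

2. For each round $t=1,\dots,T$:

   (a) *Raise.* Set $B_t=\emptyset$ and make a pass. Whenever an edge $(i,j)$ arrives with $w_{ij}>x_i+x_j$, store it in $B_t$ and immediately multiply $x_i$ and $x_j$ by $1+\delta^3$.

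   (b) *Match.* Let $r_{ij}=w_{ij}-x_i-x_j$, using the prices at the end of the pass. Among the edges of $B_t$ with $r_{ij}>0$, compute a $(1-\delta)$-approximate maximum matching $M_t$ for the weights $r$.

   (c) *Discount.* Divide $x_i$ by $1+\delta$ for every vertex $i$ that $M_t$ leaves unmatched.

3. Return a $(1-\delta)$-approximate maximum matching of $H=B_1\cup\dots\cup B_T$ for the weights $w$.

**Theorem 4.** PRICEMATCH *is deterministic and returns a matching of weight at least $(1-\epsilon)OPT$. It uses $O(\epsilon^{-2}\log n)$ passes, $O(n\epsilon^{-4}\log n)$ space and $\tilde O(m/\epsilon^2+n/\epsilon^5)$ time.*

Since $\tau=\Omega(n)$, this implies Theorem 1 however the minimum odd cut is computed. For the proof we consider the vector

$$\mathbf y=\frac1T\sum_{t=1}^T\left(\mathbf 1_{M_t}+\delta^2\,\mathbf 1_{B_t}\right),\tag{1}$$

which is supported on $H$. It appears only in the analysis.

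**Roadmap:** Sections 3.1 and 3.2 show that $\mathbf y$ nearly satisfies the vertex constraints and the odd set constraints. Section 3.3 shows that its weight is nearly $OPT$. Section 3.4 combines these facts and accounts for the resources.

### 3.1 The Vertex Constraints

**Lemma 5.** *For every vertex $i$, $\sum_j y_{ij}\le1+\delta$.*

*Proof.* Suppose that $x_i$ is raised $s_i$ times and discounted $f_i$ times. Then $i$ is matched in $T-f_i$ rounds, so

$$T\sum_jy_{ij}=T-f_i+\delta^2s_i.$$

A price is raised only when it is below $W$, so it never exceeds $2W$. Bernoulli's inequality gives $(1+\delta^3)^{1/\delta^2}\ge1+\delta$. Hence the final price satisfies

$$2W\ \ge\ x_i\ \ge\ \frac Wn(1+\delta^3)^{s_i}(1+\delta)^{-f_i}\ \ge\ \frac Wn(1+\delta)^{\delta^2s_i-f_i}.\tag{2}$$

Thus $\delta^2s_i-f_i\le\log_{1+\delta}(2n)\le\delta T$. □

### 3.2 The Odd Set Constraints

**Lemma 6.** *The vector $\mathbf y/(1+\delta)^2$ lies in the matching polytope of $H$.*

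*Proof.* Let $|U|=2k+1\ge 3$, and let $Y_U$ be the sum of $\mathbf y$ over the edges inside $U$. By Theorem 2 and Lemma 5, it suffices to show that $Y_U\le(1+\delta)^2k$.

Inside $U$, each $M_t$ has at most $k$ edges and each $B_t$ has at most $\binom{2k+1}{2}=k(2k+1)$ edges. If $2k\le1/\delta$, this gives

$$Y_U\le k+\delta^2k(2k+1)\le(1+\delta+\delta^2)k\le(1+\delta)^2k.$$

If $2k>1/\delta$, summing Lemma 5 over $U$ gives

$$Y_U\le(1+\delta)\frac{2k+1}2=(1+\delta)\Big(1+\frac1{2k}\Big)k\le(1+\delta)^2k.\qquad\square$$

### 3.3 The Weight of the Solution

**Lemma 7.** $w(\mathbf y)\ge(1-3\delta)OPT$.

*Proof.* Consider step 2(b) of round $t$. Let $X$ be the sum of all prices at that moment, and let $P_t$ be the sum of the prices of the vertices unmatched by $M_t$.

An edge outside $B_t$ had nonpositive reduced weight on arrival, and no price has fallen since. So *every edge of $G$ with $r_{ij}>0$ is in $B_t$*. In particular, if $M^*$ is an optimal matching of $G$, its edges with $r_{ij}>0$ form a candidate matching in step 2(b). Their reduced weight is at least $r(M^*)\ge OPT-X$. Therefore

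$$w(M_t)+P_t\ =\ r(M_t)+X\ \ge\ (1-\delta)(OPT-X)+X\ \ge\ (1-\delta)OPT.\tag{3}$$

Now follow the sum of all prices through the algorithm. It starts at $W$. Storing an edge $(i,j)$ increases it by $\delta^3(x_i+x_j)<\delta^3w_{ij}$. The discounts of round $t$ decrease it by $\frac{\delta}{1+\delta}P_t$. It stays positive, so

$$\frac{\delta}{1+\delta}\sum_tP_t\ \le\ W+\delta^3\sum_tw(B_t).\tag{4}$$

Divide (4) by $\delta T$, add $\frac1T\sum_tw(M_t)$ to both sides, and apply (3):

$$w(\mathbf y)+\frac W{\delta T}\ \ge\ \frac1T\sum_t\frac{w(M_t)+P_t}{1+\delta}\ \ge\ \frac{1-\delta}{1+\delta}\,OPT\ \ge\ (1-2\delta)OPT.$$

Finally, $n\ge2$ gives $\delta^2T\ge\ln(2n)>4/3$, so $W/(\delta T)\le\frac34\delta\,OPT$. □

### 3.4 Proof of Theorem 4

*Proof.* By Lemmas 6 and 7, step 3 returns a matching of weight at least

$$\frac{(1-\delta)(1-3\delta)}{(1+\delta)^2}\,OPT\ \ge\ (1-6\delta)OPT\ \ge\ (1-\epsilon)OPT.$$

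There are $T+1=O(\epsilon^{-2}\log n)$ passes. By (1) and Lemma 5,

$$\frac{\delta^2}{T}\sum_t|B_t|\ \le\ \sum_{(i,j)\in E}y_{ij}\ \le\ \frac{(1+\delta)n}2\ \le\ n.$$

So the algorithm stores at most $nT/\delta^2=O(n\epsilon^{-4}\log n)$ edges, counted with repetition. The passes and discounts take $O((m+n)T)$ time. By Theorem 3, all the matching computations together take $\tilde O(n/\epsilon^5)$ time.

It remains to make each price fit in a word. Multiply all weights by $3n^2T$, so that $W/n$ is an integer and $W\ge3n^2T$, and round each updated price up to an integer. Prices still never fall during a pass and never exceed $2W$. Rounding up preserves the lower bound in (2), so Lemmas 5 and 6 are unaffected. There are at most $(2m+n)T\le n^2T\le W/3$ updates, so the rounding replaces $W$ by at most $4W/3$ in (4). The last error term in the proof of Lemma 7 is then at most $\delta\,OPT$, and that lemma holds as stated. □

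## 4 Making the Number of Passes Independent of $n$

This section is not needed for Theorem 1. The factor $\log n$ arises because a price may have to climb from $W/n$ to $W$. We shorten the climb by replacing the raise in step 2(a) with

$$x_i\leftarrow(1+\delta^3)x_i+\delta^4w_{ij},\qquad x_j\leftarrow(1+\delta^3)x_j+\delta^4w_{ij}.$$

We now take $\delta=1/\lceil9/\epsilon\rceil$ and $T=\lceil40\,\delta^{-2}\ln(1/\delta)\rceil$. The rest of the algorithm is unchanged.

**Theorem 8.** *The modified algorithm returns a matching of weight at least $(1-\epsilon)OPT$. It uses $O(\epsilon^{-2}\log\frac1\epsilon)$ passes, $\tilde O(n/\epsilon^4)$ space and $\tilde O(m/\epsilon^2+n/\epsilon^5)$ time.*

### 4.1 Discarding Early Edges

Let $h_i$ be the largest weight of an edge of $H$ at $i$ (zero if there is none), and let $\theta=\delta^7/(8T)$. An *occurrence* is the storing of one edge in one round. An occurrence incident to $i$ is *early at $i$* if it precedes the first occurrence at $i$ of weight at least $\theta h_i$. Delete from $B_t$ and $M_t$ every edge whose occurrence in round $t$ is early at either endpoint. Let $\mathbf y'$ be the vector (1) formed from the remaining sets.

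**Lemma 9.** *We have $w(\mathbf y')\ge(1-\delta)w(\mathbf y)$, and $\sum_jy'_{ij}\le1+\delta$ for every $i$.*

*Proof.* An occurrence of $(i,j)$ raises $x_i$ by at least $\delta^4w_{ij}$ and leaves it at most $2w_{ij}$. This remains true with rounding.

An occurrence that is early at $i$ therefore leaves $x_i\le2\theta h_i$. Since prices only rise during a pass, such occurrences have total weight at most $2\theta h_i/\delta^4$ in each pass. Each occurrence contributes at most $2/T$ times its weight to $w(\mathbf y)$. Moreover, $\sum_ih_i\le2w(H)\le2T\delta^{-2}w(\mathbf y)$. Hence

$$w(\mathbf y)-w(\mathbf y')\ \le\ \frac{4\theta}{\delta^4}\sum_ih_i\ \le\ \frac{8\theta T}{\delta^6}\,w(\mathbf y)\ =\ \delta\,w(\mathbf y).$$

For the second claim, fix $i$ with $h_i>0$ and consider the first occurrence at $i$ of weight at least $\theta h_i$. Just after it $x_i\ge\delta^4\theta h_i$, and from then on $x_i\le2h_i$. Suppose that $x_i$ is subsequently raised $s$ times and discounted $f$ times. As in (2),

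$$(1+\delta)^{\delta^2s-f}\ \le\ \frac2{\delta^4\theta}\ =\ 16T\delta^{-11}\ \le\ \delta^{-17},$$

where the last step uses $\delta\le1/9$. Since $\ln(1+\delta)\ge\delta/2$, we obtain

$$T\sum_jy'_{ij}\ \le\ T-f+\delta^2(s+1)\ \le\ T+\delta^2+34\,\delta^{-1}\ln(1/\delta)\ \le\ (1+\delta)T.\qquad\square$$

### 4.2 Proof of Theorem 8

*Proof.* The proof of Lemma 6 uses only the form (1) and the bound $1+\delta$ at each vertex. By Lemma 9, it shows that $\mathbf y'/(1+\delta)^2$ lies in the matching polytope of $H$.

Storing $(i,j)$ now increases the sum of the prices by at most $(1+2\delta)\delta^3w_{ij}$, apart from rounding, and still $\delta^2T>4/3$. The proof of Lemma 7, with rounding handled as in Section 3.4, gives $(1+2\delta)w(\mathbf y)\ge(1-3\delta)OPT$. The output therefore has weight at least

$$\frac{(1-\delta)^2(1-3\delta)}{(1+\delta)^2(1+2\delta)}\,OPT\ \ge\ (1-9\delta)OPT\ \ge\ (1-\epsilon)OPT.$$

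Inequality (2) remains valid, so each vertex has at most $\delta^{-2}\big(T+\log_{1+\delta}(2n)\big)=\tilde O(\epsilon^{-4})$ occurrences. The bounds on passes, space and time follow as in Section 3.4. □
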